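\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\db}{\bar\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\operatorname{Re}}

\title{Hitchin--Kobayashi correspondences\\ for the Hitchin-cscK system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Hitchin-cscK system couples a K\"ahler metric to a first-order deformation of the complex structure, its Higgs field. We complexify the system, for integrable Higgs fields, by prescribing a \emph{covector} on the space of deformations, and we prove two correspondences between existence and stability. On the projectivisation of a bundle $E$ over a curve, a Higgs field $\phi$ on $E$ defines such a covector. We show that the system has adiabatic solutions if and only if $(E,\phi)$ is polystable, and that Hitchin's equations are its adiabatic limit. Near a cscK manifold satisfying some vanishing conditions, such as a K\"ahler--Einstein Fano manifold, we show that the solutions are given by the polystable orbits of a finite-dimensional hyperk\"ahler reduction. In particular we find integrable solutions on $K$-unstable manifolds, and a counterexample to the stability conjecture previously proposed for the system.
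\end{abstract}

\section*{Introduction}

Hitchin's equations arise from the Hermitian Yang--Mills equation on a curve when a K\"ahler quotient is replaced by the hyperk\"ahler quotient of a cotangent bundle. For a holomorphic bundle $E$, a trace-free $\phi\in\mathcal A^{1,0}(\End E)$ and a Hermitian metric $h$ with trace-free curvature $F^0_h$, they read
\begin{equation}\label{eq:H}
\db\phi=0,\qquad F^0_h+[\phi,\phi^{*_h}]=0 .
\end{equation}
For holomorphic $\phi$, a solution $h$ exists exactly when $(E,\phi)$ is polystable \cite{Hi,Si}.

Scalar curvature is also a moment map \cite{Fu,Do97}. Its hyperk\"ahler extension was constructed by Donaldson \cite{Do03} on curves, and by Scarpa and Stoppa \cite{SS20,SS22,Sc20} in every dimension. The unknowns are a K\"ahler form $\omega$ on a compact complex manifold $M$ and a \emph{Higgs field} $a\in\mathcal A^{0,1}(T^{1,0}M)$, the conjugate of the tensor $\alpha$ of \cite{Sc20}. The Higgs field must be \emph{compatible} with $\omega$: in a unitary frame it is a symmetric matrix $(a_{cd})$. The eigenvalues of $a\bar a$ must be less than $1$. Put
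\[
p=\vartheta(a\bar a)\,a,\qquad \vartheta(x)=\tfrac12\big(1+\sqrt{1-x}\big)^{-1},\qquad
X^e=p_{cd}\nabla_{\bar e}\bar a_{cd}-\bar p_{cd}\nabla_{\bar e}a_{cd}+2\nabla_{\bar d}(a_{ec}\bar p_{cd}).
\]
With $\D=\db\nabla^{1,0}$, the \emph{Hitchin-cscK system} is
\begin{equation}\label{eq:sys}
\D^*a=0,\qquad \F(\omega,a):=S(\omega)-\hat S+\Re\nabla_eX^e=0 .
\end{equation}
We call a solution \emph{integrable} if $\db a=0$, so that $a$ is a first-order deformation of the complex manifold.

Two questions about \eqref{eq:sys} are raised in \cite{Sc20}. \emph{Which holomorphic datum, and which stability condition on it, govern the existence of solutions? Does a stable Higgs bundle give a solution on $\PP(E)$?}

Integrable solutions are known on curves \cite{Do03,Sc20}, on flat tori, and near cscK metrics with discrete automorphism group \cite{Sc23}. Torus-invariant integrable solutions on toric manifolds have $a=0$ \cite{SS22}. The equations were solved on an unstable ruled surface in \cite{SS20,Sc20}, but with a Higgs field that is not compatible with the metric. We know of no earlier integrable solution on a manifold without cscK metrics. For the first question, Scarpa \cite[Conjecture~1.5]{Sc23} proposed to fix the deformation class of $a$, and to test $K$-stability on the test configurations to which this deformation extends equivariantly.

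\subsection*{Summary of results}

We fix a class in the \emph{dual} of the space of deformations. Let $W\subset H^1(M,TM)$ be a subspace, and let $\V_\omega$ be the space of $\db$-closed compatible tensors whose class lies in $W$. We say that $a\in\V_\omega$ has \emph{Higgs class} $\xi\in W^*$ if
\[
\langle b,a\rangle_{L^2(\omega)}=\xi([b])\qquad\text{for all }b\in\V_\omega .
\]
In Section~\ref{sec:1} we show that each metric has exactly one such Higgs field, and that it solves $\D^*a=0$. So \eqref{eq:sys} becomes a single equation on a K\"ahler class.

Let $\Sigma$ be a curve of genus at least $2$, with $\mathrm{Ric}(\omega_\Sigma)=-\omega_\Sigma$. Let $E\to\Sigma$ be a holomorphic bundle of rank $n\ge2$, and let $\pi:M=\PP(E)\to\Sigma$ be its bundle of lines. We consider the classes
\[
\Omega_k=k[\omega_\Sigma]+\tfrac{2\pi}{n}c_1(T_{M/\Sigma}),\qquad k\gg0 .
\]
Take $W=H^1(\Sigma,\End_0E)$. By Serre duality, the elements of $W^*$ are the functionals
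\[
\xi_\phi(\psi)=\frac{4n(2\pi)^{n-1}}{n+1}\int_\Sigma i\tr(\phi\wedge\psi),\qquad \phi\in H^0(\Sigma,\End_0E\otimes K_\Sigma).
\]
A family $(\omega_k,a_k)$ with $\omega_k\in\Omega_k$ and $k\to\infty$ is called \emph{adiabatic} if two conditions hold.
\begin{itemize}
\item $\omega_k=k\eta_k+\chi_k$, where $\eta_k\in[\omega_\Sigma]$ converges smoothly to a K\"ahler form on $\Sigma$, and $\chi_k$ converges smoothly to a form that is positive on the fibres.
\item In coordinates $(z,w^j)$ adapted to $\pi$, the components of $k^{1/2}a_k$ in the frame $k^{-1/2}\partial_z,\ \partial_{w^j}$ are bounded with all their derivatives.
\end{itemize}

\begin{thmintro}\label{thm:A}
The Higgs bundle $(E,\phi)$ is polystable if and only if $\PP(E)$ carries an adiabatic family of integrable solutions of \eqref{eq:sys} with Higgs class $\xi_\phi$. In this case there is a solution in $\Omega_k$ for every large $k$.

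Moreover, every adiabatic family of integrable solutions, with no condition on the classes of its Higgs fields, has a subsequence converging to a solution $(h,\phi)$ of Hitchin's equations on $E$.
\end{thmintro}

The limit $h$ is given by the metrics on the fibres, and $2\phi^{*_h}$ by the leading term of $a_k$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:2}. Recall that $\PP(E)$ has no cscK metric in any class unless $E$ itself is polystable \cite{RT,ACGT}. Thus every stable Higgs bundle with unstable underlying bundle gives a $K$-unstable manifold that is stabilised by an integrable Higgs field.

The scheme of the proof, an expansion followed by the inverse function theorem, is that of Hong \cite{Ho} and Fine \cite{Fi}. The new difficulty is that our equation is nonlocal and its linearisation is not self-adjoint. We control it by means of Proposition~\ref{prop:lin}.

Our second result does not involve a fibration. Let $(M,J_0,\omega)$ be a cscK manifold with
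\[
H^1(M,\mathcal O)=H^2(M,\mathcal O)=H^2(M,TM)=0 ;
\]
all K\"ahler--Einstein Fano manifolds qualify. Let $G=\mathrm{Aut}_0(M,J_0)$, let $V=H^1(M,TM)$, and let $J_b$, for small $b\in V$, be the Kuranishi family. Put
\[
Z=\{(b,\xi)\in V\oplus V^*\mid \xi(\mathfrak g\cdot b)=0\}.
\]
We will see that for $(b,\xi)\in Z$ the covector $\xi$ is a Higgs class on $(M,J_b)$, with $W$ the whole space of first-order deformations.

\begin{thmintro}\label{thm:B}
There is a ball about the origin of $V\oplus V^*$ with the following properties.
\begin{enumerate}
\item[(a)] If a point $(b,\xi)\in Z$ of this ball has closed $G$-orbit, then $(M,J_b)$ carries an integrable solution of \eqref{eq:sys} in $[\omega]$ with Higgs class $\xi$. Up to isomorphism, the solution we construct depends only on the orbit.
\item[(b)] Every integrable solution $(J,\omega',a)$ with $[\omega']=[\omega]$ that is sufficiently $C^\infty$-close to $(J_0,\omega,0)$ is isomorphic to one of these.
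\end{enumerate}
\end{thmintro}

So the solutions near a cscK metric come from the hyperk\"ahler quotient $Z/\!/G$. The case $\xi=0$ goes back to Sz\'ekelyhidi \cite{Sz} and Br\"onnle \cite{Br}. We prove Theorem~\ref{thm:B} in Section~\ref{sec:3}. In Section~\ref{sec:4} we deduce that Tian's deformations of the Mukai--Umemura threefold, which are not K\"ahler--Einstein, carry integrable solutions. We also show there that the passage to the dual space is necessary.

\begin{thmintro}\label{thm:C}
Let $M=\PP(\mathcal O\oplus T\Sigma)$, and let $k$ be large and rational. There is an integrable solution $(\omega,a)$ with $\omega\in\Omega_k$, and a test configuration with negative Donaldson--Futaki invariant to which the deformation $[a]$ extends $\C^*$-equivariantly.
\end{thmintro}

Hence the ``only if'' part of \cite[Conjecture~1.5]{Sc23} fails for \eqref{eq:sys}. Our proofs use only that $\vartheta$ is analytic near $0$ with $\vartheta(0)=\frac14$. They therefore apply equally to the globally defined system with $\vartheta\equiv\frac14$.

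\subsection*{Open questions}

Both correspondences point to one condition: $K$-polystability with respect to the degenerations along which the \emph{covector} $\xi$ has a limit. For the degeneration of $\PP(E)$ defined by a subbundle, the limit exists exactly when the subbundle is $\phi$-invariant. In Theorem~\ref{thm:B} this is the Hilbert--Mumford criterion.

We do not prove a correspondence for arbitrary manifolds and arbitrary solutions: our necessity statements concern adiabatic families, or solutions close to a cscK metric. The obstacle is the negative term in \eqref{eq:lin}, which we control only in these two regimes. A general statement must also account for the constraint $a\bar a<1$. In view of the cscK case \cite{Liu,Tr}, it should involve a uniform version of stability.

\subsection*{Notation and conventions}

We write $\omega=ig_{c\bar d}\,dz^c\wedge d\bar z^d$, $S=\tr_\omega\mathrm{Ric}$, $\Box=g^{c\bar d}\partial_c\partial_{\bar d}$ and $\omega_f=\omega+i\partial\db f$. The maps $\flat$ and $\sharp$ identify $(1,0)$-vectors with $(0,1)$-forms, so $\D u=\db\big((\db u)^\sharp\big)$. The $L^2$ product uses the measure $\omega^n$ and is linear in the first variable. If $a$ is compatible then $\langle b,a\rangle=\int\tr(b\bar a)\,\omega^n$.

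For $b\in\mathcal A^{0,1}(T^{1,0}M)$ we put $b(f)=b^c_{\bar d}f_c\,d\bar z^d$ and $b\lrcorner\omega=g_{c\bar e}b^c_{\bar d}\,d\bar z^d\wedge d\bar z^e$. Thus $b$ is compatible when $b\lrcorner\omega=0$, and $\db Y\lrcorner\omega=\db Y^\flat$. All our manifolds have $H^2(M,\mathcal O)=0$, so every class in $H^1(M,TM)$ has compatible representatives. The index $l$ of the Sobolev space $H^l$ is always large.

\section{Complexification of the system}\label{sec:1}

In this section $M$ and $W$ are fixed. We solve the first equation in \eqref{eq:sys} for every metric, and then linearise the second.

\subsection{The complex moment map}

\begin{lemma}\label{lem:ell}
Consider the equations
\[
d\omega=0,\qquad \db a=0,\qquad a\lrcorner\omega=0,\qquad \D^*a=0,\qquad \F(\omega,a)=0
\]
for a positive $(1,1)$-form $\omega$ and a tensor $a$, differentiated so that all have order two. The three middle equations have injective symbol in $a$. The whole system has uniformly injective symbol in $(\omega,a)$ wherever $|a|$ is less than a dimensional constant.
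\end{lemma}

\begin{proof}
Let $\zeta\neq0$ be a real covector. If $\dot a$ is symmetric and $\zeta^{0,1}\wedge\dot a=0$, then $\dot a$ is a multiple of $\zeta^{0,1}\otimes(\zeta^{0,1})^\sharp$, on which the symbol of $\D^*$ does not vanish. If $\zeta\wedge\dot\omega=0$, then $\dot\omega$ is a multiple of $i\zeta^{1,0}\wedge\zeta^{0,1}$, on which the symbol of $S$ does not vanish. The other entries of the symbol are $O(|a|)$.
\end{proof}

So the usual interior estimates hold for the linearised equations, and $H^l$ solutions with small $|a|$ are smooth.

Following \cite[\S2.1]{Sc23}, we transport compatible tensors along the K\"ahler class. For $b\in\V_\omega$ put
\[
b^f=b+\db\big(b(f)^\sharp\big),
\]
with $\sharp$ taken with respect to $\omega_f$. Since $b\lrcorner\omega_f=-\db(b(f))$, we have $b^f\in\V_{\omega_f}$ and $[b^f]=[b]$.

\begin{lemma}\label{lem:rep}
For each $\xi\in W^*$ there is a unique $a_\xi(\omega)\in\V_\omega$ with Higgs class $\xi$, and $\D^*a_\xi(\omega)=0$. The map $f\mapsto a_\xi(\omega_f)$ extends to a smooth map from a neighbourhood of $0$ in $H^{l+2}$ to $H^l$.
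\end{lemma}

\begin{proof}
The Fredholm alternative for $\D^*\D$ gives an orthogonal splitting $\V_\omega=\operatorname{im}\D\oplus(\V_\omega\cap\ker\D^*)$. The second summand is finite-dimensional by Lemma~\ref{lem:ell}, and $b\mapsto\xi([b])$ vanishes on the first. This proves the first claim.

Let $b_1,\dots,b_r$ span $\V_\omega$ modulo $\operatorname{im}\D$. Let $\mathcal Z^l$ be the Hilbert space of $\db$-closed tensors in $H^l$ with class in $W$, which does not depend on $f$. Define
\[
P_f:\mathcal Z^l\to H^l\oplus H^{l-2}\oplus\C^r,\qquad
P_fb=\big(b\lrcorner\omega_f,\ \D^*_{\omega_f}b,\ \langle b,b_j^f\rangle_{\omega_f}\big).
\]
This operator depends smoothly on $f\in H^{l+2}$. The operator $P_0$ is injective, so it is bounded below by Lemma~\ref{lem:ell}. For smooth $f$, the vector $P_fa_\xi(\omega_f)=y:=(0,0,\overline{\xi([b_j])})$ is independent of $f$. Hence
\begin{equation}\label{eq:PP}
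a_\xi(\omega_f)=(P_f^*P_f)^{-1}P_f^*y ,
\end{equation}
where $P_f^*$ is the Hilbert space adjoint. The right side is the required extension. By density, it solves $P_fa=y$ for all small $f\in H^{l+2}$.
\end{proof}

\subsection{The real moment map and its linearisation}

For a complex vector field $U$, split the Lie derivative as $\mathcal L_U=L_U+O_U$, where $L_U$ preserves $T^{1,0}M$ and $T^{0,1}M$ while $O_U$ exchanges them. The operator $O_U$ is algebraic, and is built from $\db U^{1,0}$ and $\partial U^{0,1}$. Both extend to derivations of the tensor algebra. The type-preserving part of $[\mathcal L_U,\mathcal L_{U'}]=\mathcal L_{[U,U']}$ is
\begin{equation}\label{eq:comm}
[L_U,L_{U'}]=L_{[U,U']}-[O_U,O_{U'}].
\end{equation}
For a real function $f$ put $Y=(\db f)^\sharp$ and $B_f=L_{\bar Y-Y}$. Here $\bar Y-Y=iX_f$, where $X_f$ is the Hamiltonian vector field of $f$. So $B_f$ preserves compatible tensors and is formally self-adjoint. In a unitary frame
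\[
(B_fa)_{cd}=f_e\nabla_{\bar e}a_{cd}-f_{\bar e}\nabla_ea_{cd}+a_{ce}f_{e\bar d}+a_{ed}f_{e\bar c},
\]
and integration by parts gives
\begin{equation}\label{eq:weak}
\int f\,\F(\omega,a)\,\omega^n=\int f(S-\hat S)\,\omega^n+\Re\langle B_fa,p\rangle .
\end{equation}
Let $\Pi$ be the $L^2$ projection onto the closure of $\V_\omega$, and let $\Pi^\perp=1-\Pi$.

\begin{prop}\label{prop:lin}
Let $\omega_t=\omega_{tf}$ and $a_t=a_\xi(\omega_t)$, and assume that $\epsilon=\sup|a_0|$ is small. At $t=0$ we have $\dot a=L_{\bar Y}a-\Pi B_fa$, and
\begin{equation}\label{eq:lin}
-\frac{d}{dt}\int f\,\F(\omega_t,a_t)\,\omega_t^n
=\|\D f\|^2+\tfrac14\|B_fa\|^2-\tfrac12\|\Pi^\perp B_fa\|^2+\int|\partial f|^2\F\,\omega^n+\mathcal E ,
\end{equation}
where $|\mathcal E|\le C\epsilon^2(\|\D f\|^2+\|B_fa\|^2)$ and $C$ depends only on the dimension.
\end{prop}

\begin{proof}
Put $D_t=\partial_t-\frac12L_{Y+\bar Y}$. This derivation annihilates $\omega_t$, so $\frac{d}{dt}\int u\,\omega_t^n=\int(D_tu)\,\omega^n$ for every time-dependent function $u$.

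For $b\in\V_\omega$, compatibility gives $b(f)^\sharp=b(\bar Y)$, and $\db b=0$ gives $\db(b(\bar Y))=L_{\bar Y}b$. Therefore $D_tb^{tf}=\frac12B_fb$ at $t=0$. The difference $a_t-a_0^{tf}$ lies in $\V_{\omega_t}$ and vanishes at $t=0$, so its derivative $c$ lies in $\V_\omega$. Differentiating the constant $\langle b^{tf},a_t\rangle$ gives
\[
0=\tfrac12\langle B_fb,a\rangle+\langle b,\tfrac12B_fa+c\rangle=\langle b,B_fa+c\rangle .
\]
Hence $c=-\Pi B_fa$. This is the formula for $\dot a$, and it shows that $D_ta=\frac12(\Pi^\perp-\Pi)B_fa$.

Next, apply $\partial_t-\frac12\mathcal L_{Y+\bar Y}$ to the identity $\iota_{X_f}\omega_t=-df$. We find that this operator sends $X_f$ to $-X_{|\partial f|^2}$. By \eqref{eq:comm}, the commutator $[D_t,B_f]$ is $-B_{|\partial f|^2}$ plus an algebraic operator of size $O(|\D f|^2)$. So
\[
\frac{d}{dt}\Re\langle B_fa,p\rangle=\Re\langle D_ta,B_fp\rangle+\Re\langle B_fa,D_tp\rangle-\Re\langle B_{|\partial f|^2}a,p\rangle+O(\epsilon^2\|\D f\|^2).
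\]
Since $B_f$ and $D_t$ are derivations, $B_fp=\frac14B_fa+O(\epsilon^2|B_fa|)$, and likewise for $D_tp$. Up to an error $O(\epsilon^2\|B_fa\|^2)$, the first two terms therefore add up to
\[
\tfrac12\Re\langle B_fa,D_ta\rangle=\tfrac14\big(\|\Pi^\perp B_fa\|^2-\|\Pi B_fa\|^2\big).
\]
We conclude using \eqref{eq:weak} and the second variation of the $K$-energy,
\[
-\frac{d}{dt}\int f(S-\hat S)\,\omega_t^n=\|\D f\|^2+\int|\partial f|^2(S-\hat S)\,\omega^n .\qedhere
\]
\end{proof}

\section{The system on a ruled manifold}\label{sec:2}

This section proves Theorem~\ref{thm:A}. We first compute the limit of the equations on $M=\PP(E)$, which gives the necessity of polystability. We then build approximate solutions and perturb them. Pull-backs from $\Sigma$ are omitted, and a subscript $V$ marks an operator along the fibres.

\subsection{Compatible deformations of $\PP(E)$}

A Hermitian metric $h$ on $E$ defines the closed form $\omega_h=i\partial\db\log|v|_h^2+\frac in\tr F_h$, and $n\omega_h$ is the curvature of $\det T_{M/\Sigma}$. An endomorphism $s$ of $E$ defines a vertical $(1,0)$-vector field $v_s$ and a function $m_h(s)=h(sv,v)/h(v,v)$. The form $\omega_h$ is the Fubini--Study form on each fibre, and its horizontal part is $-m_h(iF_h^0)$. On each fibre, $v_s$ is the $(1,0)$-gradient of $m_h(s)$, and
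\begin{equation}\label{eq:FS}
\Box_Vm_h(s)=\tr s-n\,m_h(s),\qquad |v_s|^2=m_h(s^*s)-|m_h(s)|^2 .
\end{equation}
Let $\mathcal R_h$ be the space of functions that are orthogonal on each fibre to all the $m_h(s)$. The operator $\D_V^*\D_V$ has image $\mathcal R_h$ and is bijective on $\mathcal R_h$.

Since $H^0(M,\pi^*T\Sigma)=0$, the map $\psi\mapsto v_\psi$ embeds $W=H^1(\Sigma,\End_0E)$ in $H^1(M,TM)$. The tensor $v_\psi$ is not compatible with any metric unless it is zero, but it has a natural correction. For a K\"ahler form $\omega=k\omega_\Sigma+\omega_h+i\partial\db f$ and $\psi\in\mathcal A^{0,1}(\Sigma,\End E)$, put
\[
m_\omega(s)=m_h(s)+v_s(f),\qquad \sigma(\psi)=v_\psi+\db\big(m_\omega(\psi)^\sharp\big).
\]

\begin{lemma}\label{lem:sigma}
We have $\sigma(\db s)=\D\, m_\omega(s)$, and $\sigma(\psi)\in\V_\omega$ for every $\psi$.
\end{lemma}

\begin{proof}
The function $m_\omega(s)$ is the derivative of $\log|v|_h^2+f$ along the linear vector field $v\mapsto sv$. So $\db m_\omega(s)=v_s^\flat+m_\omega(\db s)$, which gives the first claim. Locally on $\Sigma$ every $\psi$ has the form $\db s$, so $\sigma(\psi)$ is closed and compatible. Its class is $[v_\psi]\in W$.
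\end{proof}

\subsection{Hitchin's equations as a limit}

Put $\delta=k^{-1/2}$ and $\omega=\delta^{-2}\eta+\chi$. We write all tensors in the frames $e_0=\delta\partial_z$, $e_j=\partial_{w^j}$. The symbol $O(\delta^j)$ refers to their components, together with all derivatives in $(z,w)$.

In these frames the metric and the changes of chart are smooth in $\delta$ up to $\delta=0$, and each derivative along $e_0$ carries a factor $\delta$. So all our differential operators are smooth in $\delta$. At $\delta=0$ they become the operators of the product of $\C$ with a fibre, acting on translation-invariant tensors.

In particular, suppose that $\chi=\omega_h$ on the fibres, and write $\psi=\Psi\,d\bar z$ with $|dz|_\eta=1$ at a given point. Then
\begin{equation}\label{eq:tau}
\sigma(\psi)=\delta\,\tau(\psi)+O(\delta^2),\qquad
\tau(\psi):=v_\Psi\otimes\bar e^0+e_0\otimes\db_Vm_h(\Psi),
\end{equation}
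and the error is pointwise at most $C\delta^2(|\psi|+|\nabla\psi|)$. By \eqref{eq:FS}, the fibre average of $(v_{\Psi'},v_\Psi)$ is $\tr(\Psi'\Psi^*)/(n+1)$ for trace-free $\Psi,\Psi'$. Also $\delta^2\omega^n\to n\,\eta\wedge\omega_h^{n-1}$. Hence, for every trace-free $\phi\in\mathcal A^{1,0}(\End E)$,
\begin{equation}\label{eq:pair}
\lim_{\delta\to0}\ \langle\delta\tau(\psi'),\delta\tau(2\phi^{*_h})\rangle=\xi_\phi(\psi').
\end{equation}

\begin{lemma}\label{lem:limit}
(a) There is a differential operator $S_2$ such that
\[
S(\omega)-\hat S=S_V(\chi)-n(n-1)+\delta^2S_2(\eta,\chi)+O(\delta^4).
\]
If $\chi-\omega_h$ is a form on $\Sigma$, then $S_2=S(\eta)+1-2n\,m_h(i\Lambda_\eta F^0_h)$.

(b) Suppose that, as $\delta\to0$, the forms $\eta$ and $\chi$ converge smoothly and the limit of $\chi$ is $\omega_h$ on the fibres. Suppose also that $\delta^{-1}a\to\tau(2\phi^{*_h})+c\,e_0\otimes\bar e^0$, with $\phi$ trace-free and $c$ constant on the fibres. Then
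\[
\delta^{-2}\Re\nabla_eX^e\to r-2n\,m_h\big(i\Lambda_\eta[\phi,\phi^{*_h}]\big),\qquad r=r(\eta,h,\phi)\in\mathcal R_h .
\]
\end{lemma}

\begin{proof}
(a) Let $q\,\eta$ be the horizontal part of $\chi$, and let $\rho$ be the curvature of the metric induced by $\chi$ on $\det T_{M/\Sigma}$. Then $\omega^n=n\delta^{-2}(1+\delta^2q)\,\eta\wedge\chi^{n-1}$, so
\[
\mathrm{Ric}(\omega)=\rho+\mathrm{Ric}(\eta)-i\partial\db\log(1+\delta^2q).
\]
Moreover $\hat S=n(n-1)-\delta^2$. Taking the trace gives the expansion, with $S_2=S(\eta)+1+\Lambda_\eta\rho-\Box_Vq$, where $\Lambda_\eta$ acts on the horizontal part. In the special case, $\rho=n\omega_h$, and $q=-m_h(i\Lambda_\eta F_h^0)$ up to a function on $\Sigma$. Now use \eqref{eq:FS}.

(b) In the limit $p=a/4$, and only vertical derivatives survive. Write $2\phi^{*_h}=\Psi\,d\bar z$, $v=v_\Psi$ and $u=m_h(\Psi)$. As $v$ is holomorphic on the fibre and has divergence $-nu$, we get $\delta^{-2}X^j\to\frac12(\nabla_{\bar j}|v|^2-n\bar u\,v^j)$. By \eqref{eq:FS} the divergence of this vector field is
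\[
\tfrac12\big(\Box_V|v|^2-n|v|^2+n^2|u|^2\big)=r-\tfrac n2\,m_h([\Psi^*,\Psi]),
\]
where
\[
2r=|\Psi|^2-(n+1)\,m_h(\Psi\Psi^*+\Psi^*\Psi)+(n+1)(n+2)|u|^2 .
\]
Here we used $\Box_V|u|^2=m_h(\Psi\Psi^*+\Psi^*\Psi)-(2n+2)|u|^2$. The same identities give $\Box_Vr=-(2n+2)r$, so $r\in\mathcal R_h$. Finally, $[\Psi^*,\Psi]=4i\Lambda_\eta[\phi,\phi^{*_h}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}: convergence and necessity]
Let $(\omega_k,a_k)$ be an adiabatic family of integrable solutions, with $\eta_k\to\eta$ and $\chi_k\to\chi$. Along a subsequence, $\delta^{-1}a_k$ converges smoothly to some $a_\infty$.

The equation $\F=0$ shows that $\chi$ has constant scalar curvature on each fibre. So it agrees on the fibres with $\omega_h$ for a smooth Hermitian metric $h$. By the $\partial\db$-lemma, $\chi-\omega_h$ is then a form on $\Sigma$.

On each product $\C\times\PP^{n-1}$ the tensor $a_\infty$ is translation-invariant, closed, symmetric, and annihilated by $\D^*$. Its purely vertical block lies in $\ker\D_V^*$. It also lies in $\operatorname{im}\D_V$, because $H^1(\PP^{n-1},T)=H^1(\PP^{n-1},\mathcal O)=0$. So this block vanishes. Closedness also says that $a_\infty(\bar e_0)$ is holomorphic along the fibres. Hence $a_\infty$ has the form required in Lemma~\ref{lem:limit}(b), for some smooth trace-free $\phi$.

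By \eqref{eq:pair}, $\langle\sigma(\psi'),a_k\rangle\to\xi_\phi(\psi')$ for all $\psi'$. For $\psi'=\db s$ the left side vanishes by Lemma~\ref{lem:sigma}, so $\db\phi=0$. If all the $a_k$ have Higgs class $\xi_{\phi'}$, the same limit shows that $\phi=\phi'$.

Now let $s$ be trace-free, and integrate $m_{\omega_k}(s)\,\F$ over a fibre with respect to $\chi_k^{n-1}$. The term $S_V(\chi_k)-n(n-1)$ contributes a Futaki invariant of $\PP^{n-1}$, which is zero. Divide by $\delta^2$ and use Lemma~\ref{lem:limit}. We find that $m_h(s)$ is orthogonal to $m_h\big(i\Lambda_\eta(F_h^0+[\phi,\phi^{*_h}])\big)$ on every fibre. So \eqref{eq:H} holds, and $(E,\phi)$ is polystable.
\end{proof}

\subsection{Approximate solutions}

From now on $(E,\phi)$ is polystable, $h_0$ solves \eqref{eq:H}, and $\xi=\xi_\phi$. Let $K$ be the compact group of $h_0$-unitary holomorphic automorphisms of $E$ that multiply $\phi$ by a constant phase. All metrics and real functions below are $K$-invariant. This is consistent, because $\F(\omega,e^{i\theta}a)=\F(\omega,a)$.

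Let $\mathfrak z$ be the space of $K$-invariant, trace-free, Hermitian, holomorphic endomorphisms commuting with $\phi$. It is zero if $(E,\phi)$ is stable. Put $d\nu=n\,\omega_\Sigma\wedge\omega_{h_0}^{n-1}$, and let $\pr$ be the projection of $L^2(d\nu)$ onto $\mathbb R\oplus m_{h_0}(\mathfrak z)$. If $\zeta\in\mathfrak z$ and the pair $(\omega,a)$ is invariant under $e^{it\zeta}$, then
\begin{equation}\label{eq:fut}
\int\F(\omega,a)\,\omega^n=\int m_\omega(\zeta)\,\F(\omega,a)\,\omega^n=0 .
\end{equation}
Indeed, by \eqref{eq:weak} the second integral is the Futaki invariant of $v_\zeta$, which is constant in equivariant families. The eigenbundles of $\zeta$ have equal slopes. We can deform each of them to a stable bundle, and then $\Omega_k$ contains a cscK metric by the Narasimhan--Seshadri theorem. So this invariant vanishes.

We use the ansatz
\[
\omega=\delta^{-2}\eta+\omega_h+\delta^2i\partial\db w ,
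\]
where the data $\mathbf d=(\eta,h,w)$ depend smoothly on $\delta$, with $\eta\in[\omega_\Sigma]$, and with $\eta=\omega_\Sigma$, $h=h_0$ at $\delta=0$. These metrics have uniformly bounded geometry. Their Sobolev norms are equivalent to those of a fixed metric up to powers of $\delta$. We call a quantity \emph{polynomially bounded} if it is at most $\delta^{-C}$ for some $C$ and all small $\delta$.

In Lemma~\ref{lem:rep} we take $b_j=\sigma(\psi_j)$, where the $\psi_j$ represent bases of $H^1(\Sigma,\End_0E)$ and $H^1(\Sigma,\mathcal O)$. The next proof shows that these span $\V_\omega$ modulo $\operatorname{im}\D$.

\begin{lemma}\label{lem:poly}
For $b\in\mathcal Z^l$ we have $\|b\|_{H^l}\le\delta^{-C}\|P_0b\|$.
\end{lemma}

\begin{proof}
By Hodge theory for a fixed metric we can write $b=\sigma(\psi)+\db U$, and then $U^\flat=\beta+\db u+\gamma$. Here $\psi$ is trace-free, $\beta$ is scalar, both lie in the span of the $\psi_j$, and
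\[
|\psi|+|\beta|+\|u\|_{L^2}\le\delta^{-C}\|b\|_{L^2},\qquad
\|\gamma\|_{H^1}\le\delta^{-C}\|\db U^\flat\|_{L^2}=\delta^{-C}\|b\lrcorner\omega\|_{L^2}.
\]
Pairing $b=\sigma(\psi+\beta)+\D u+\db\gamma^\sharp$ with $b$ gives $\|b\|_{L^2}^2\le\delta^{-C}\|b\|_{L^2}\|P_0b\|$. The claim now follows from Lemma~\ref{lem:ell}.
\end{proof}

\begin{prop}\label{prop:approx}
The data $\mathbf d$ can be chosen so that $a=a_\xi(\omega)$ satisfies
\[
a=\delta\,\tau(2\phi^{*_{h_0}})+O(\delta^2),\qquad \F(\omega,a)=O(\delta^\infty).
\]
\end{prop}

\begin{proof}
We first let $\mathbf d$ be a formal power series in $\delta$. Call a series depending on $\mathbf d$ \emph{regular} if, for every $j\geq1$, its class modulo $\delta^j$ depends only on $\mathbf d$ modulo $\delta^j$. Regularity is preserved by differential operators that are smooth in $\delta$, by fibre integration, and by solving linear equations whose constant term is invertible.

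\emph{The complex moment map.} Let
\[
\mathcal U=\mathcal A^{0,1}(\Sigma,\End_0E)\oplus\mathcal A^{0,1}(\Sigma)\oplus(\mathcal R_{h_0}\otimes\C),\qquad
\Gamma(\psi,\beta,u)=\delta^{-1}\sigma(\psi)+\delta^{-2}\sigma(\beta)+\D u .
\]
For data independent of $\delta$, the operator $\Gamma$ is smooth up to $\delta=0$, where it equals
\[
\tau(\psi)+\db_\Sigma\beta^{\sharp_\eta}+\D_Vu .
\]
To see this for the middle term, note that $\beta^\sharp$ is, to leading order, $\delta^2$ times the horizontal lift of $\beta^{\sharp_\eta}$, and that this lift is holomorphic along the fibres. The three terms occupy the mixed, horizontal and vertical blocks, so they are pointwise orthogonal.

We look for $a=\delta\Gamma x$, with $x\in\mathcal U[[\delta]]$, such that
\begin{equation}\label{eq:normal}
\langle\delta\Gamma x',\delta\Gamma x\rangle=\xi(\psi')\qquad\text{for all }x'=(\psi',\beta',u')\in\mathcal U .
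\end{equation}
After integration by parts this is a linear equation for $x$, smooth in $\delta$ because $\delta^2\omega^n$ is. Its constant term is block diagonal. Up to positive constants, the blocks are the identity, the operator $\db^*\db$ on vector fields of $\Sigma$, and $\D_V^*\D_V$ on $\mathcal R_{h_0}$. All three are invertible, the second because the genus is at least $2$. So \eqref{eq:normal} has a unique formal solution.

By \eqref{eq:pair}, for any data independent of $\delta$ the element $(2\phi^{*_h},0,0)$ solves \eqref{eq:normal} at $\delta=0$. It follows that, for formal data,
\[
a=\sigma(2\phi^{*_h})+\delta^2\cdot(\text{regular}).
\]

\emph{The real moment map.} Lemma~\ref{lem:limit} now gives $\F=\delta^2\F_2(\mathbf d)+\delta^3\cdot(\text{regular})$, where
\[
\F_2(\eta,h,w)=\big(S(\eta)+1\big)-2n\,m_h\big(i\Lambda_\eta(F_h^0+[\phi,\phi^{*_h}])\big)+\big(r-\D_V^*\D_Vw\big).
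\]
This vanishes at $\mathbf d_0=(\omega_\Sigma,h_0,w_0)$ for a unique $w_0\in\mathcal R_{h_0}$.

Each of the three summands vanishes at $\mathbf d_0$. So their derivatives at $\mathbf d_0$ take values in $C^\infty(\Sigma)$, in $m_{h_0}(\End_0E)$ and in $\mathcal R_{h_0}$ respectively, and $D\F_2$ is triangular. Up to nonzero constants its diagonal entries are the Lichnerowicz operator of $\omega_\Sigma$, the linearised Hitchin operator, and $\D_V^*\D_V$. The second of these is elliptic and self-adjoint, with quadratic form $\|\db s\|^2+\|[\phi,s]\|^2$, so its kernel on invariant sections is $\mathfrak z$. Hence the image of $D\F_2$ is $\ker\pr$.

Suppose that $\F=\delta^{j+2}q+O(\delta^{j+3})$ for some $j\ge1$. By \eqref{eq:fut} we have $\pr q=0$, so there is $\mathbf d_j$ with $D\F_2(\mathbf d_j)=-q$. Adding $\delta^j\mathbf d_j$ to $\mathbf d$ gives $\F=O(\delta^{j+3})$. By induction we obtain a formal solution.

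\emph{Summation.} By Borel's lemma there are smooth equivariant families $\mathbf d$ and $x$ with these Taylor series. Then $\tilde a=\delta\Gamma x$ lies in $\V_\omega$, and both \eqref{eq:normal} and $\F(\omega,\tilde a)=0$ hold up to $O(\delta^\infty)$.

Every function can be written, with uniform bounds, as $u'=m_\omega(s)+u$ with $u\in\mathcal R_{h_0}\otimes\C$. Then $\D u'=\sigma(\db s)+\D u$ and $\xi(\db s)=0$. So $|\langle u',\D^*\tilde a\rangle|\le O(\delta^\infty)\|u'\|_{C^1}$. Taking $u'=\D^*\tilde a$ and interpolating, we get $\D^*\tilde a=O(\delta^\infty)$. Therefore $P_0(\tilde a-a_\xi(\omega))=O(\delta^\infty)$, and Lemma~\ref{lem:poly} gives $\tilde a-a_\xi(\omega)=O(\delta^\infty)$.
\end{proof}

\subsection{Linearisation around the approximate solution}

Fix $\omega$ and $a$ as in Proposition~\ref{prop:approx}. On $K$-invariant functions define
\[
\mathcal G(f)=\delta^2\,\F\big(\omega_f,a_\xi(\omega_f)\big)\frac{\omega_f^n}{d\nu}-\pr f .
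\]

\begin{prop}\label{prop:inv}
For small $\delta$, the derivative $D\mathcal G_0:H^{l+2}\to H^{l-2}$ is invertible on $K$-invariant functions, with polynomially bounded inverse.
\end{prop}

\begin{proof}
In this proof, tensors on $M$ are measured with $\omega$ and integrated against $\delta^2\omega^n$, which is uniformly equivalent to $d\nu$. Tensors on $\Sigma$ are measured with $\omega_\Sigma$ and $h_0$. Let $f$ be smooth, let $Y=(\db f)^\sharp$, and put $A=\|\D f\|=\|\db Y\|$.

\emph{Step 1: $Y$ is close to a linear vector field.} Using the Chern connection of $h_0$, write
\[
Y=Y^H+v_s+Y^\perp .
\]
Here $Y^H$ is horizontal, $s$ is a section of $\End_0E$, and $Y^\perp$ is vertical and orthogonal on each fibre to the holomorphic vector fields. We claim that
\begin{equation}\label{eq:Y}
\delta\|Y^H\|+\|Y^\perp\|+\delta\|\db s\|+\|\nabla(Y-v_s)\|\le CA .
\end{equation}
The line bundle $\pi^*T\Sigma$ has curvature $-\omega_\Sigma$, whose $\omega$-trace is at most $-c\delta^2$. The Bochner formula for its section $d\pi(Y)$ therefore bounds the first term.

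The horizontal lift of $e_0$ has $\db$-derivative $O(\delta^2)$. So $\|\db Y^H\|\le CA$, and hence $\|\db(v_s+Y^\perp)\|\le CA$. The vertical derivatives bound $\|Y^\perp\|$, by the spectral gap on $\PP^{n-1}$. Parallel transport acts by holomorphic isometries of the fibres, so the horizontal derivative preserves the splitting $v_s+Y^\perp$. This bounds $\delta\|\db s\|$.

Finally, for $Y'=Y-v_s$ the Bochner formula reads $\|\nabla^{1,0}Y'\|^2=\|\db Y'\|^2+\int\mathrm{Ric}(Y',\bar Y')$. The Ricci form is bounded with respect to a fixed metric, so $|\mathrm{Ric}(Y',\bar Y')|\le C(\delta^2|Y^H|^2+|Y^\perp|^2)$. This proves \eqref{eq:Y}.

Put $N=A+\delta\|s\|$. Then $\delta\|df\|+\delta\|s\|_{H^1}\le CN$. Let $s_0$ be the trace-free Hermitian endomorphism such that $m_{h_0}(s_0)$ is the corresponding fibrewise component of $f$. The vertical part of $Y$ differs from the fibrewise Fubini--Study gradient of $f$ by at most $C\delta|df|$. So
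\begin{equation}\label{eq:s0}
\|s-s_0\|\le CN .
\end{equation}

\emph{Step 2: $B_fa$ is close to $\V_\omega$.} Put $\psi=2\phi^{*_{h_0}}$. We have $|a|+|\nabla a|\le C\delta$, and horizontal covariant derivatives of $a$ are at most $C\delta^2$. By \eqref{eq:Y}, the contribution of $Y'$ to $B_fa=L_{\bar Y-Y}a$ has norm at most $C\delta A$.

If $s$ is Hermitian, then $i(\bar v_s-v_s)$ is a Killing field of each fibre. By the equivariance of $\tau$, the operator $L_{\bar v_s-v_s}$ at $\delta=0$ then sends $\tau(\psi)$ to $\tau([s,\psi])$. For our $s$, using \eqref{eq:tau}, we deduce
\[
\big|L_{\bar v_s-v_s}a-\sigma([s,\psi])\big|\le C\delta|s-s_0|+C\delta^2(|s|+|\nabla s|).
\]
Hence $\|B_fa-\sigma([s,\psi])\|\le C\delta N$. Since $\sigma([s,\psi])\in\V_\omega$, and by \eqref{eq:tau} and \eqref{eq:s0},
\begin{equation}\label{eq:B}
\|\Pi^\perp B_fa\|\le C\delta N,\qquad \delta\|[\phi,s]\|\le C\|B_fa\|+C\delta N .
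\end{equation}

\emph{Step 3: coercivity.} The $K$-invariant sections of $\End_0E$ with $\db s=[\phi,s]=0$ form $\mathfrak z\otimes\C$. Together with \eqref{eq:s0}, this gives
\[
\|s\|\le C\big(\|\db s\|+\|[\phi,s]\|+\|\pr f\|+N\big).
\]
Multiply by $\delta$ and use \eqref{eq:Y} and \eqref{eq:B}. For small $\delta$ we obtain $N\le C(A+\|B_fa\|+\|\pr f\|)$.

Now apply Proposition~\ref{prop:lin}, with $\epsilon=O(\delta)$ and $\F=O(\delta^\infty)$. By \eqref{eq:B},
\[
-\int f\,D\mathcal G_0(f)\,d\nu\ \ge\ \tfrac12A^2+\tfrac18\|B_fa\|^2+\|\pr f\|^2-C\delta^2N^2\ \ge\ c\,(N^2+\|\pr f\|^2).
\]
The Poincar\'e inequality and the Bochner formula give $\|f\|_{H^2}\le\delta^{-C}(N+\|\pr f\|)$. Therefore
\begin{equation}\label{eq:H2}
\|f\|_{H^2}\le\delta^{-C}\|D\mathcal G_0(f)\|_{L^2}.
\end{equation}

\emph{Step 4: higher norms and surjectivity.} The pair $(i\partial\db f,\dot a)$ satisfies the linearisation of the first four equations of Lemma~\ref{lem:ell}. Moreover $\|\dot a\|\le C\|f\|_{H^2}$, by Proposition~\ref{prop:lin}. So
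\[
\|f\|_{H^{l+2}}\le\delta^{-C}\big(\|D\mathcal G_0(f)\|_{H^{l-2}}+\|f\|_{H^2}\big).
\]
With \eqref{eq:H2} this gives injectivity and the polynomial bound.

The last displayed inequality also holds with $\xi$ replaced by $t\xi$, for $0\le t\le1$. We obtain a continuous path of semi-Fredholm operators, along which the index is constant. At $t=0$ the operator is a positive function times $-\D^*\D$, up to lower-order terms. So the index is zero.
\end{proof}

\subsection{Exact solutions}

\begin{proof}[Proof of Theorem~\ref{thm:A}: existence]
By \eqref{eq:PP} and Lemma~\ref{lem:poly}, the map $\mathcal G$ is defined on a ball of radius $\delta^{C}$ in $H^{l+2}$, and its second derivative there is polynomially bounded. So is $(D\mathcal G_0)^{-1}$, while $\mathcal G(0)=O(\delta^\infty)$. Hence $f\mapsto f-(D\mathcal G_0)^{-1}\mathcal G(f)$ is a contraction of the ball of radius $\delta^{C'}$, if $C'$ is large and $\delta$ is small. Its fixed point $f$ is $O(\delta^\infty)$ in $H^{l+2}$.

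The equation $\mathcal G(f)=0$ and \eqref{eq:fut} show that $\pr f$ is orthogonal in $L^2(d\nu)$ to $\mathbb R\oplus m_{\omega_f}(\mathfrak z)$. This space converges to the image of $\pr$ as $\delta\to0$, so $\pr f=0$. Thus $(\omega_f,a_\xi(\omega_f))$ is an integrable solution with Higgs class $\xi_\phi$. It is smooth by Lemma~\ref{lem:ell}.

By uniqueness of the fixed point, different values of $l$ give the same $f$ for small $\delta$. So the solution differs from that of Proposition~\ref{prop:approx} by $O(\delta^\infty)$ in every norm, and the family is adiabatic.
\end{proof}

\section{The system near a cscK metric}\label{sec:3}

Here we prove Theorem~\ref{thm:B} by a finite-dimensional reduction, as in \cite{Sz,Br}. The integrable Higgs fields need not form a complex submanifold of the cotangent bundle of the space of complex structures. So the reduced symplectic form need not be K\"ahler. It does tame the complex structure, and this is enough.

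\subsection{A Kempf--Ness theorem for tamed forms}

The flow argument below is adapted from Duistermaat's, as presented in \cite{Le}.

\begin{lemma}\label{lem:KN}
Let a compact connected group $K$ act unitarily on a vector space, and let $G=K^\C$. Let $\Omega$ be an invariant symplectic form of class $C^3$ near $0$, whose value at $0$ is a positive $(1,1)$-form. Let $\mu$ be its moment map with $\mu(0)=0$. Then there are arbitrarily small balls $B'\subset B$ about $0$ such that:
\begin{enumerate}
\item[(i)] every zero of $\mu$ in $B$ has closed $G$-orbit;
\item[(ii)] two zeros in $B$ that lie in the same $G$-orbit lie in the same $K$-orbit;
\item[(iii)] every closed orbit that meets $B'$ contains a zero of $\mu$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B$ so that $\Omega(u,iu)\ge c|u|^2$ on it, and fix signs so that $d\mu_\zeta=\Omega(\zeta y,\cdot)$ for $\zeta\in\mathfrak k$. Along $y_t=e^{it\zeta}y$ we have $\frac{d}{dt}\mu_\zeta(y_t)\ge c|\zeta y_t|^2$. Also $|y_t|^2$ is convex in $t$, so a segment with endpoints in $B$ stays in $B$. Since $G=K\exp(i\mathfrak k)$, this proves (ii).

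Suppose $\mu(y)=0$ and $Gy$ is not closed. By the Hilbert--Mumford criterion, for some $\zeta\in\mathfrak k$ the path $y_t$ converges to a point $y_\infty\notin Gy$. The function $\mu_\zeta$ is constant on the subspace fixed by $\zeta$, so $\mu_\zeta(y_\infty)=0$. Monotonicity gives $\zeta y=0$, a contradiction. This proves (i).

By the equivariant Darboux theorem, $Q=|\mu|^2$ is a polynomial in suitable coordinates. So {\L}ojasiewicz's inequality $|dQ|\ge cQ^\theta$ holds on $B$ for some $\theta<1$, after shrinking $B$. Consider the flow $\dot y=-i\mu(y)\,y$, which preserves $G$-orbits. It satisfies $\dot Q\le-c|\dot y|^2$ and $|dQ|\le C|\dot y|$, and therefore $\frac{d}{dt}Q^{1-\theta}\le-c|\dot y|$. A trajectory starting near $0$ thus has small length. It stays in $B$ and converges to a zero of $\mu$ in the closure of its orbit. This proves (iii).
\end{proof}

\subsection{Reduction to finite dimensions}

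\begin{proof}[Proof of Theorem~\ref{thm:B}]
By the Matsushima--Lichnerowicz theorem $G=K^\C$, where $K$ is the identity component of the group of holomorphic isometries. Let $\mathfrak h$ be the space of Killing potentials, including the constants. Let $\pr^\perp$ be the projection onto the orthogonal complement of $\mathfrak h\otimes\C$.

\emph{Step 1: the holomorphic data.} Kuranishi's construction \cite{Ku}, performed with an invariant metric, gives a $K$-equivariant holomorphic family $J_b$ over a ball in $V$. Its Kodaira--Spencer maps $\kappa_b$ are surjective. Since $H^2(M,\mathcal O)=0$, we can extend $\omega$ to a smooth equivariant family of K\"ahler forms $\omega_b\in[\omega]$.

The generators of the $K$-action on the total space are holomorphic, so $\mathfrak g$ acts there too. Its flows exist as long as they stay over the ball. Hence $\mathfrak g\cdot b\subset\ker\kappa_b$, and the stabiliser $\mathfrak g_b$ acts faithfully on $(M,J_b)$.

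Write $h^i(b)=\dim H^i(M,J_b;TM)$. The vanishing of $h^2(0)$ implies that $h^0(b)-h^1(b)=\dim\mathfrak g-\dim V$ for small $b$. So
\[
\dim\ker\kappa_b=\dim\mathfrak g-h^0(b)\le\dim(\mathfrak g\cdot b),
\]
and $\ker\kappa_b=\mathfrak g\cdot b$. Thus the points $(b,\xi)\in Z$ are exactly the Higgs classes on the manifolds $(M,J_b)$. Two small points of the same $G$-orbit give isomorphic data. Indeed, up to the action of $K$ they are joined inside the ball by a path $e^{it\zeta}y$.

\emph{Step 2: solving modulo $\mathfrak h$.} Let $f$ be a small potential and $\omega'=\omega_b+i\partial\db f$. For $e\in V$, let $\sigma(e)$ be a representative of $\kappa_b(e)$ compatible with $\omega_b$. Using the Green operator on $(0,2)$-forms, we choose it linear in $e$, smooth in $b$ and equivariant. Consider the operator
\[
P_{b,f}\,a=\big(\db a,\ a\lrcorner\omega',\ \pr^\perp\D^*a,\ \langle a,\sigma(\cdot)^f\rangle\big)
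\]
on $(M,J_b,\omega')$. It is injective at $(b,f)=0$. By Lemma~\ref{lem:ell} it is bounded below there, and so also nearby.

For smooth $f$, the kernel of its first three components contains two orthogonal subspaces. One is $\V_{\omega'}\cap\ker\D^*$, of dimension $h^1(b)$. The other consists of the tensors $\D u$ with $\D^*\D u\in\mathfrak h\otimes\C$, and has dimension at least $\dim\mathfrak g-h^0(b)$. So this kernel has dimension at least $\dim V$, and the last component of $P_{b,f}$ is bijective on it.

Therefore, for every $\xi\in V^*$, there is a unique $a$ with $P_{b,f}\,a=(0,0,0,\bar\xi)$. As in \eqref{eq:PP}, it depends smoothly on $b$, $\xi$ and $f\in H^{l+2}$. If $(b,\xi)\in Z$, uniqueness shows that $a=a_\xi(\omega')$.

The derivative of $f\mapsto\F(\omega',a)$ at the origin is $-\D^*\D$. So for each small $x=(b,\xi)$ there is a unique small $f(x)\perp\mathfrak h$ with $\F(\omega',a)\in\mathfrak h$. Moser's argument, applied with the coexact primitive of $\omega'-\omega$, gives diffeomorphisms $\gamma_x$ close to the identity with $\gamma_x^*\omega'=\omega$. Put
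\[
\Xi(x)=(\gamma_x^*J_b,\gamma_x^*a).
\]
This is a $K$-equivariant map into the space of pairs $(J,a)$ compatible with $\omega$. It has as many derivatives as we need if $l$ is large.

\emph{Step 3: the reduced moment map.} The space of pairs carries the $1$-form $\lambda(\dot J,\dot a)=\Re\langle i\dot a,p\rangle$, where $\dot a$ is projected to $\mathcal A^{0,1}(T^{1,0}M)$. It is invariant under symplectomorphisms, and the last term of \eqref{eq:weak} is $\lambda(\mathcal L_{X_f}(J,a))$. Let $\Omega_{DF}$ be the Donaldson--Fujiki K\"ahler form, scaled so that $S-\hat S$ is its moment map. Then $\F$ is a moment map for $\Omega_{DF}+d\lambda$, as in \cite{Sc20}.

Let $\Omega=\Xi^*(\Omega_{DF}+d\lambda)$. Its moment map for $K$ is the restriction $\mu(x)$ to $\mathfrak h$ of the functional $u\mapsto\int u\,\F(\Xi(x))\,\omega^n$. Since $\F(\Xi(x))$ lies in $\gamma_x^*\mathfrak h$, which is close to $\mathfrak h$, we have $\mu(x)=0$ if and only if $\F(\Xi(x))=0$.

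We check that $\Omega$ is a positive $(1,1)$-form at $0$. Identify $V$ with $\V_\omega\cap\ker\D^*$. The derivative of $\F\circ\Xi$ at $0$ lies in $\mathfrak h$. It is also a variation of scalar curvature at $J_0$, so it is orthogonal to $\mathfrak h$, and hence zero. It follows that $d\Xi_0(b,0)$ differs from $b$ by a vector tangent to the Hamiltonian orbit of $J_0$. Such vectors are $\Omega_{DF}$-orthogonal to $\ker dS$. So $\Omega=\Omega_{DF}$ on $V$.

Along $V^*$ we have $\dot J=0$ and $\dot a=a_\xi(\omega)$, which is antilinear in $\xi$. At $a=0$ we have $d\lambda(\dot a_1,\dot a_2)=-\frac12\Re\langle i\dot a_1,\dot a_2\rangle$. So $\Omega$ is positive on $V^*$, and there are no mixed terms.

\emph{Step 4: conclusion.} The set $Z$ is $G$-invariant. So (a) follows from Step~1 and parts (ii) and (iii) of Lemma~\ref{lem:KN}.

For (b), Kuranishi's theorem gives a diffeomorphism close to the identity after which $J=J_b$ and $\omega'=\omega_b+i\partial\db f$, with $b$ and $f$ small. At the origin, the flow of $i\zeta$ changes $f$ to first order by a nonzero multiple of the Killing potential of $\zeta\in\mathfrak k$. By the implicit function theorem we may therefore assume that $f\perp\mathfrak h$.

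Since $H^1(M,\mathcal O)=0$, the exact compatible tensors form $\operatorname{im}\D$. So $a$ has a Higgs class $\xi$, which is small. Put $x=(b,\xi)\in Z$. Uniqueness in Step~2 gives $f=f(x)$, and hence $\mu(x)=0$. By Lemma~\ref{lem:KN}(i), the orbit of $x$ is closed, and our solution is the one attached to it in (a).
\end{proof}

\section{Examples and $K$-stability}\label{sec:4}

\subsection{Deformations of the Mukai--Umemura threefold}

The Mukai--Umemura threefold is K\"ahler--Einstein, with $G=\mathrm{PSL}(2,\C)$, and $V\cong V^*$ is the space of binary octics \cite{Do08}. Its small deformations with closed orbit are K\"ahler--Einstein. Among the others are Tian's Fano threefolds without K\"ahler--Einstein metrics \cite{Ti}.

\begin{prop}
Every sufficiently small deformation of the Mukai--Umemura threefold carries an integrable solution of \eqref{eq:sys} in its anticanonical class.
\end{prop}

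\begin{proof}
If the orbit of $b$ is closed, take $\xi=0$. Otherwise the octic $b$ has exactly one root $q$ of multiplicity at least $4$. The octics vanishing to order $4$ at $q$ form a space of dimension $5$, while the annihilator of $\mathfrak g\cdot b$ has dimension at least $6$. So there is a small $\xi$ with $(b,\xi)\in Z$ that does not vanish to order $4$ at $q$. The pair $(b,\xi)$ is stable by the Hilbert--Mumford criterion, and Theorem~\ref{thm:B} applies.
\end{proof}

\subsection{The uniformising Higgs bundle}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $L^2=K_\Sigma$ and $E=L\oplus L^{-1}$, so that $\PP(E)=\PP(\mathcal O\oplus T\Sigma)$. Let $\phi$ be the canonical isomorphism $L\to L^{-1}\otimes K_\Sigma$. This Higgs bundle is stable, and $h_0$ is diagonal \cite{Hi}. Theorem~\ref{thm:A} gives a solution $(\omega,a)$ in $\Omega_k$.

The diagonal circle multiplies $\phi$ by a phase, so it lies in the group $K$ of Section~\ref{sec:2}, and it preserves $\omega$. By uniqueness in Lemma~\ref{lem:rep}, $a$ is a weight vector for this circle. Since $\xi_\phi([a])=\|a\|^2\neq0$, the class $[a]$ lies in the weight space that pairs nontrivially with $\phi$, namely $H^1(\Sigma,\mathrm{Hom}(L^{-1},L))$. So $[a]$ is tangent to a family of extensions
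\[
0\to L\to E_t\to L^{-1}\to0 .
\]
The subbundle $L\subset E$ has positive degree. The test configuration for $\PP(E)$ defined by this filtration therefore has negative Donaldson--Futaki invariant \cite[\S5]{RT}. Applying the same Rees construction to $L\subset E_t$ gives a $\C^*$-equivariant deformation of this polarised test configuration. On the general fibre it induces the first-order deformation $[a]$.
\end{proof}

The covector $\xi_\phi$ has no limit along this test configuration, because $L$ is not $\phi$-invariant. So the example is consistent with the dual condition proposed in the Introduction.

\begin{thebibliography}{ACGT}\small
\bibitem[ACGT]{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon, C. T{\o}nnesen-Friedman, \emph{Extremal K\"ahler metrics on projective bundles over a curve}, Adv. Math. 227 (2011).
\bibitem[Br]{Br} T. Br\"onnle, \emph{Deformation constructions of extremal metrics}, PhD thesis, Imperial College London, 2011.
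\bibitem[Do97]{Do97} S. Donaldson, \emph{Remarks on gauge theory, complex geometry and 4-manifold topology}, Fields Medallists' Lectures, 1997.
\bibitem[Do03]{Do03} S. Donaldson, \emph{Moment maps in differential geometry}, Surv. Differ. Geom. 8 (2003).
\bibitem[Do08]{Do08} S. Donaldson, \emph{K\"ahler geometry on toric manifolds, and some other manifolds with large symmetry}, Handbook of Geometric Analysis 1, 2008.
\bibitem[Fi]{Fi} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. 68 (2004).
\bibitem[Fu]{Fu} A. Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions 5 (1992).
\bibitem[Hi]{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).
\bibitem[Ho]{Ho} Y.-J. Hong, \emph{Constant Hermitian scalar curvature equations on ruled manifolds}, J. Differential Geom. 53 (1999).
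\bibitem[Ku]{Ku} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis), 1965.
\bibitem[Le]{Le} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. 51 (2005).
\bibitem[Liu]{Liu} J. Liu, \emph{Disproof of the Yau--Tian--Donaldson conjecture}, arXiv:2608.19301.
\bibitem[RT]{RT} J. Ross, R. Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. 72 (2006).
\bibitem[Sc20]{Sc20} C. Scarpa, \emph{The Hitchin-cscK system}, PhD thesis, SISSA, arXiv:2010.07728.
\bibitem[Sc23]{Sc23} C. Scarpa, \emph{Scalar curvature and deformations of complex structures}, arXiv:2202.00429.
\bibitem[SS20]{SS20} C. Scarpa, J. Stoppa, \emph{Scalar curvature and an infinite-dimensional hyperk\"ahler reduction}, arXiv:1811.01694.
\bibitem[SS22]{SS22} C. Scarpa, J. Stoppa, \emph{The HcscK equations in symplectic coordinates}, arXiv:2006.06250.
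\bibitem[Si]{Si} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988).
\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{The K\"ahler--Ricci flow and K-polystability}, Amer. J. Math. 132 (2010).
\bibitem[Ti]{Ti} G. Tian, \emph{K\"ahler--Einstein metrics with positive scalar curvature}, Invent. Math. 130 (1997).
\bibitem[Tr]{Tr} A. Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, arXiv:2605.30063.
\end{thebibliography}

\end{document}
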